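\documentclass[11pt,a4paper,reqno]{amsproc}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of Anderson's orthogonality catastrophe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gebert, K\"uttler and M\"uller proved a power-law upper bound on the
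ground-state overlap of two non-interacting Fermi gases whose one-particle
Schr\"odinger operators differ by a local potential. We give a short proof of
their theorem, with the same decay exponent, in every dimension and for the
same background potentials. The finite volume is handled by a single
application of Green's identity. No spectral shift function, almost analytic
extension or exponential resolvent decay is needed. As a by-product, the bound
holds without passing to a subsequence of lengths and for perturbations of
either sign.
\end{abstract}

\maketitle

\section{Introduction}

Even a weak local impurity can change the ground state of a Fermi gas
completely. Let $\Phi_L^N$ and $\Psi_L^N$ be the ground states of $N$ fermions
in a box of linear size $L$, without and with the impurity. If $N$ and $L$ grow
at fixed density, one expects
\begin{equation}\label{aoc}
  |\langle\Phi_L^N,\Psi_L^N\rangle|\sim L^{-\gamma/2}.
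\end{equation}
This effect is called Anderson's orthogonality catastrophe. It is one of the
mechanisms behind the edge singularities in X-ray spectra of metals
\cite{ND69}.

In 1967, Anderson \cite{And67a} bounded the overlap in terms of a sum of
squared one-particle overlaps, now called the Anderson integral. He argued that
this sum grows like $\ln L$, with a coefficient given by the scattering phases.
In \cite{And67b} he proposed a larger exponent for the true asymptotics
\eqref{aoc}. K\"uttler, Otte and Spitzer \cite{KOS14} established the
logarithmic growth in one dimension. Gebert, K\"uttler and M\"uller
\cite{GKM14} proved the upper bound with Anderson's first exponent in all
dimensions, for non-negative perturbations and along subsequences of lengths.
Together with Otte, they later enlarged the exponent \cite{GKMO16}. Frank and
Pushnitski \cite{FP15} simplified the infinite-volume part of that work by
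means of Hankel operators, but do not treat finite boxes. Exact asymptotics are
known for a point interaction \cite{Geb15}.

The proof in \cite{GKM14} has three technical parts. First, the particle number
is traded for a fixed Fermi energy. This uses a convergence theorem for spectral
shift functions \cite{HM10} and is the origin of the subsequences. Second, the
box is replaced by the whole space. This uses $L$-dependent smooth energy
cut-offs, the Helffer--Sj\"ostrand formula and a Combes--Thomas estimate. Third,
the cut-offs are removed again.

Here we replace these parts by two observations. The Anderson integral can be
written in two ways, and one of them always dominates a sum at fixed Fermi
energy, with no error term (Lemma~\ref{lem:overlap}). Moreover, Green's identity
shows that the local resolvents in finite and infinite volume at a complex
energy $\zeta$ differ by a \emph{relative} error of order $(L\im\zeta)^{-1}$
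(Lemma~\ref{lem:green}). Hence the box is invisible on all energy scales much
larger than $1/L$. Each such scale contributes the same amount to the Anderson
integral, which gives the logarithm.

Several other ingredients are borrowed. The reduction to the Anderson integral
is due to \cite{And67a}. The integral representation in
Lemma~\ref{lem:integral} and the use of a theorem of Birman and \`Entina
\cite{BE67} to define the exponent follow \cite{GKM14}; see also
\cite{Pus07,FP15} for such representations. The cut-off computation in
Lemma~\ref{lem:green} is the one behind the usual geometric resolvent identity,
and the way we use it resembles Weyl's disc estimate in one dimension,
cf.\ \cite{JL99}. The one-sided approximation in Section~\ref{sec:scale} is
Karamata's device \cite{Kar30}.

Section~\ref{sec:main} states the results. Section~\ref{sec:proof} reduces them
to one lemma, which is proved in Section~\ref{sec:scale}.

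\section{Main results}\label{sec:main}

Fix a bounded open set $\Lambda_1\subset\R^d$, $d\ge1$, with $0\in\Lambda_1$,
and put $\Lambda_L:=L\Lambda_1$. The background potential $V_0$ and the
perturbation $V$ are real-valued and satisfy
\begin{equation}\label{A}\tag{A}
\begin{gathered}
  \max\{V_0,0\}\in K^d_{\mathrm{loc}}(\R^d),\qquad
  \max\{-V_0,0\}\in K^d(\R^d),\\
  V\in L^\infty(\R^d)\text{ has compact support},
\end{gathered}
\end{equation}
where $K^d$ is the Kato class and $K^d_{\mathrm{loc}}$ its local version
\cite{Sim82}. The operator $H=-\Delta+V_0$ in $L^2(\R^d)$ is defined by its form
on $Q:=\{w\in H^1(\R^d):\max\{V_0,0\}|w|^2\in L^1\}$. Restricting this form to
$Q_L:=Q\cap H^1_0(\Lambda_L)$ gives the Dirichlet operator $H_L$ in
$L^2(\Lambda_L)$. We set $H':=H+V$ and $H_L':=H_L+V$. Functions on $\Lambda_L$
are extended by zero, scalar products are antilinear in the first entry, and $L$
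is always so large that $\Lambda_L$ contains the support of $V$.

We use two standard facts about $K\in\{H,H'\}$ and its form $\mathfrak k$.
Kato-class potentials are infinitesimally form-bounded
\cite[Sect.~A.2]{Sim82}, so there is a constant $c$ with
\begin{equation}\label{form}
  \|\nabla w\|^2\le 2\,\mathfrak k[w,w]+c\|w\|^2\qquad\text{for all }w\in Q.
\end{equation}
Furthermore, by \cite[Thm.~B.9.1]{Sim82},
\begin{equation}\label{HS}
  g\,1_{]-\infty,\lambda]}(K)\text{ is Hilbert--Schmidt for all }
  g\in L^2(\R^d),\ \lambda\in\R.
\end{equation}

By \eqref{form} and Rellich's theorem, $H_L$ and $H_L'$ are bounded below and
have discrete spectrum. Let $\lambda_1\le\lambda_2\le\dots$ and
$\mu_1\le\mu_2\le\dots$ be their eigenvalues, and let $(\varphi_j)$ and
$(\psi_k)$ be any corresponding orthonormal eigenbases. We suppress their
dependence on $L$. For a Fermi energy $E\in\R$, the particle number and the
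overlap of the two Slater ground states are
\begin{equation}
  N:=\#\{j:\lambda_j\le E\},\qquad
  \SO_L(E):=\det\big(\langle\varphi_j,\psi_k\rangle\big)_{j,k=1,\dots,N}.
\end{equation}
The empty determinant is $1$, and $\ln0:=-\infty$.

To define the exponent, write $V=GJG$ with $G:=|V|^{1/2}$ and $J:=\sgn V$. The
derivatives
\begin{equation}\label{PPi}
  P_E:=\frac{\dd}{\dd E}\,G1_{]-\infty,E]}(H)G,\qquad
  \varPi_E:=\frac{\dd}{\dd E}\,G1_{]-\infty,E]}(H')G
\end{equation}
exist in trace norm for all $E$ outside a Lebesgue null set $\mathcal N$, see
Proposition~\ref{prop:BE}. They are non-negative, and we put
\begin{equation}\label{gamma}
  \gamma(E):=\tr(P_EJ\varPi_EJ)
  =\big\|P_E^{1/2}J\varPi_E^{1/2}\big\|_{\HS}^2\in[0,\infty[.
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{A}. Then, for every $E\in\R\setminus\mathcal N$,
\begin{equation}\label{main}
  \limsup_{L\to\infty}\frac{\ln|\SO_L(E)|}{\ln L}\le-\frac{\gamma(E)}2 .
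\end{equation}
\end{theorem}

\begin{remarks}
(i) If $V\ge0$, then $\gamma(E)=\tr(P_E\varPi_E)$. By
Proposition~\ref{prop:BE}, this agrees almost everywhere with the exponent of
\cite{GKM14}, which is defined through the absolutely continuous parts of $H$
and $H'$. Thus Theorem~\ref{thm:main} contains \cite[Thm.~2.2]{GKM14}.

(ii) To our knowledge, the statement without subsequences is new for $d\ge2$ in
this generality. A remark in \cite{DGM19} avoids subsequences when the lengths
grow super-exponentially.

(iii) For $V_0=0$ and $V\ge0$, it is shown in \cite[Thm.~2.4]{GKM14} that
$\gamma(E)=(2\pi)^{-2}\|S(E)-1\|_{\HS}^2$ for a.e.\ $E>0$, where $S(E)$ is the
scattering matrix. We do not use this identity. Nor do we reprove the larger
exponent of \cite{GKMO16}.
\end{remarks}

The same proof covers the other models of \cite[Thm.~2.2$'$]{GKM14}.

\medskip\noindent
\textbf{Theorem \ref{thm:main}$'$.} \emph{The conclusion of
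Theorem~\ref{thm:main} also holds if $V$ is a self-adjoint finite-rank operator
whose range consists of compactly supported functions. It holds as well for the
corresponding lattice model, with $H=-\Delta+V_0$ in $\ell^2(\Z^d)$, its
restriction $H_L$ to $\Lambda_L\cap\Z^d$, and $V$ of finite support.}
\medskip

In these two cases $G$ has finite rank, so \eqref{HS} is trivial for $g=G$,
which is the only case we need. In all cases there is a compact set $\Sigma$
with $V=1_\Sigma V1_\Sigma$, and hence $G=1_\Sigma G1_\Sigma$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:main}$'$}
\label{sec:proof}

We first bound the overlap by sums over pairs of eigenvalues on opposite sides
of the Fermi energy,
\begin{equation}
  \F_L^+:=\sum_{j,k:\ \mu_k<E<\lambda_j}|\langle\varphi_j,\psi_k\rangle|^2,
  \qquad
  \F_L^-:=\sum_{j,k:\ \lambda_j<E<\mu_k}|\langle\varphi_j,\psi_k\rangle|^2 .
\end{equation}

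\begin{lemma}\label{lem:overlap}
For all $L$ and $E$ we have
$|\SO_L(E)|^2\le\exp\big(-\min\{\F_L^+,\F_L^-\}\big)$.
\end{lemma}

\begin{proof}
Let $X:=(\langle\varphi_j,\psi_k\rangle)_{j,k\le N}$. Applying $x\le\e^{x-1}$
to the eigenvalues of $X^*X$ gives $|\SO_L(E)|^2=\det X^*X\le\e^{-\mathcal I}$,
where $\mathcal I:=N-\tr X^*X$ is the Anderson integral. Parseval's identity,
used once for the columns and once for the rows, yields
\begin{equation}\label{twoways}
  \mathcal I=\sum_{k\le N<j}|\langle\varphi_j,\psi_k\rangle|^2
            =\sum_{j\le N<k}|\langle\varphi_j,\psi_k\rangle|^2 .
\end{equation}
If at most $N$ of the $\mu_k$ lie in $]-\infty,E]$, then $\mu_k<E<\lambda_j$
implies $k\le N<j$, so $\mathcal I\ge\F_L^+$. Otherwise $\lambda_j<E<\mu_k$
implies $j\le N<k$, so $\mathcal I\ge\F_L^-$.
\end{proof}

The next result is only needed to know that $\mathcal N$ is a null set. It goes
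back to Birman and \`Entina \cite{BE67}. We include the standard argument.

\begin{proposition}\label{prop:BE}
For $K\in\{H,H'\}$, the function
$\varGamma(\lambda):=G1_{]-\infty,\lambda]}(K)G$ is differentiable in trace norm
at Lebesgue-a.e.\ $\lambda$. Almost everywhere, the derivative is unchanged if
$K$ is replaced by its absolutely continuous part.
\end{proposition}

\begin{proof}
By \eqref{HS}, $\tau(B):=\tr(G1_B(K)G)$ is a locally finite Borel measure. The
matrix elements of $B\mapsto G1_B(K)G$ in a fixed orthonormal basis have
densities with respect to $\tau$. For $\tau$-a.e.\ $\lambda$, these densities
form a positive semi-definite matrix $W(\lambda)$ of trace one. Hence
$G1_B(K)G=\int_BW\,\dd\tau$ for bounded $B$, as a Bochner integral in the trace
class. Split $\tau$ into its absolutely continuous part and its singular part
$\tau_{\mathrm s}$. The first contribution belongs to the absolutely continuous
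part of $K$. It is differentiable a.e.\ by Lebesgue's differentiation theorem
for Bochner integrals \cite[Thm.~II.2.9]{DU77}. The second has trace norm at
most $\tau_{\mathrm s}(B)$, and the derivative of $\tau_{\mathrm s}$ vanishes
a.e.
\end{proof}

From now on, $E\in\R\setminus\mathcal N$ is fixed. For a self-adjoint operator
$K$, a bounded Borel function $f$ and $t>0$, we set
\begin{equation}
  D_t(f,K):=t\,G\,f\big(t(K-E)\big)\,G .
\end{equation}
This operator measures the local spectral density of $K$ on the scale $1/t$
around $E$. We apply it to
\begin{equation}
  f_+(x):=\e^{-x}1_{]0,\infty[}(x),\qquad f_-(x):=f_+(-x).
\end{equation}

\begin{lemma}\label{lem:integral}
For both signs,
\begin{equation}\label{integral}
  \F_L^\pm=\int_0^\infty\frac{\dd t}t\;
  \big\|D_t(f_\pm,H_L)^{1/2}\,J\,D_t(f_\mp,H_L')^{1/2}\big\|_{\HS}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $H_L'-H_L=V$, we have
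$(\mu_k-\lambda_j)\langle\varphi_j,\psi_k\rangle=\langle\varphi_j,V\psi_k\rangle$.
If $\lambda_j$ and $\mu_k$ lie on opposite sides of $E$, then
\[
  (\mu_k-\lambda_j)^{-2}
  =\int_0^\infty\dd t\;t\,\e^{-t|\lambda_j-E|}\,\e^{-t|\mu_k-E|}.
\]
Put $a(x):=tf_\pm(t(x-E))$ and $b(x):=tf_\mp(t(x-E))$. Tonelli's theorem gives
\begin{align*}
  \F_L^\pm
  &=\int_0^\infty\frac{\dd t}t\sum_{j,k}a(\lambda_j)\,b(\mu_k)\,
    |\langle\varphi_j,V\psi_k\rangle|^2\\
  &=\int_0^\infty\frac{\dd t}t\;
    \big\|a(H_L)^{1/2}G\,J\,G\,b(H_L')^{1/2}\big\|_{\HS}^2 .
\end{align*}
Now use $\|YZ\|_{\HS}=\|(Y^*Y)^{1/2}Z\|_{\HS}$ with $Y=a(H_L)^{1/2}G$, and the
adjoint identity on the right.
\end{proof}

The following lemma is the only step which compares finite and infinite volume.
It is proved in Section~\ref{sec:scale}.

\begin{lemma}\label{lem:scale}
In the joint limit $t\to\infty$, $L/t\to\infty$, we have
\begin{equation}
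  D_t(f_\pm,H_L)\to P_E,\qquad D_t(f_\pm,H_L')\to\varPi_E
\end{equation}
in operator norm.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:main}$'$]
The square root is norm continuous on non-negative operators. So, by
Lemma~\ref{lem:scale}, the operator inside the norm in \eqref{integral}
converges in norm to $P_E^{1/2}J\varPi_E^{1/2}$ as $t\to\infty$, $L/t\to\infty$.
By Fatou's lemma, the Hilbert--Schmidt norm is lower semicontinuous under such
limits. Given $\gamma'<\gamma(E)$, there is therefore $M>1$ such that the
squared norm in \eqref{integral} is at least $\gamma'$, for both signs, whenever
$M\le t\le L/M$. Consequently,
\begin{equation}
  \F_L^\pm\ge\gamma'\int_M^{L/M}\frac{\dd t}t=\gamma'\ln(L/M^2)
  \qquad\text{for }L\ge M^2 .
\end{equation}
Lemma~\ref{lem:overlap} gives $|\SO_L(E)|\le(L/M^2)^{-\gamma'/2}$. Letting first
$L\to\infty$ and then $\gamma'\uparrow\gamma(E)$ proves \eqref{main}.
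\end{proof}

\section{Proof of Lemma \ref{lem:scale}}\label{sec:scale}

Let $(K,K_L,P)$ stand for either $(H,H_L,P_E)$ or $(H',H_L',\varPi_E)$. For
$\im\zeta>0$, we write
\[
  R(\zeta):=G\,\im(K-\zeta)^{-1}\,G,\qquad
  R_L(\zeta):=G\,\im(K_L-\zeta)^{-1}\,G .
\]

\begin{lemma}\label{lem:green}
For every $r>0$ there is $C>0$ such that
\begin{equation}\label{green}
  \|R_L(\zeta)-R(\zeta)\|\le\frac{C}{L\im\zeta}\,\big(1+\|R(\zeta)\|\big)
\end{equation}
whenever $|\zeta|\le r$ and $L\im\zeta\ge C$.
\end{lemma}

\begin{proof}
Fix a real function $\chi_1\in C_c^\infty(\Lambda_1)$ which equals $1$ near the
origin, and put $\chi:=\chi_1(\,\cdot\,/L)$. Since $L\ge C/r$, taking $C$ large
ensures $\chi=1$ on $\Sigma$. Let $u:=Gv$ with $\|v\|=1$, so that $\chi u=u$.
Define
\begin{align*}
  w&:=(K-\zeta)^{-1}u, & m&:=\langle u,(K-\zeta)^{-1}u\rangle,\\
  w_L&:=(K_L-\bar\zeta)^{-1}u, & m_L&:=\langle u,(K_L-\zeta)^{-1}u\rangle.
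\end{align*}
With $\eta:=\im\zeta$, the spectral theorem gives
\begin{equation}\label{ward}
  \|w\|^2=\eta^{-1}\im m,\qquad \|w_L\|^2=\eta^{-1}\im m_L .
\end{equation}

Test the equation for $w$ with $\chi w_L\in Q$, and the equation for $w_L$ with
$\chi w\in Q_L$:
\begin{align*}
  \mathfrak k[\chi w_L,w]-\zeta\langle\chi w_L,w\rangle
    &=\langle\chi w_L,u\rangle=m_L,\\
  \mathfrak k[w_L,\chi w]-\zeta\langle w_L,\chi w\rangle
    &=\langle u,\chi w\rangle=m.
\end{align*}
Both $V_0$ and $V$ commute with $\chi$. Subtracting the two lines therefore
leaves
\begin{equation}\label{identity}
  m_L-m=\int_{\R^d}\dd x\;\nabla\chi\cdot
  \big(\overline{w_L}\,\nabla w-w\,\nabla\overline{w_L}\big).
\end{equation}
We have $\mathfrak k[w,w]\le r\|w\|^2+\|G\|\,\|w\|$, so \eqref{form} gives
$\|\nabla w\|^2\le C_0(1+\|w\|^2)$. The same holds for $w_L$. Since
$\|\nabla\chi\|_\infty=\|\nabla\chi_1\|_\infty/L$, the Cauchy--Schwarz
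inequality and \eqref{ward} yield
\begin{equation}\label{selfbound}
  |m_L-m|\le\frac{C_1}L\big(1+\|w\|^2+\|w_L\|^2\big)
  =\frac{C_1}{L\eta}\big(\eta+\im m+\im m_L\big),
\end{equation}
with $C_0,C_1$ independent of $v$, $\zeta$ and $L$. On the lattice, the
right-hand side of \eqref{identity} reads $\langle w_L,[\Delta,\chi]w\rangle$.
There $\|[\Delta,\chi]\|\le2d\|\nabla\chi_1\|_\infty/L$, so \eqref{selfbound}
holds as well.

Now insert $\im m_L\le\im m+|m_L-m|$ into \eqref{selfbound}. If $L\eta\ge2C_1$,
the last term can be absorbed on the left, and we obtain
\[
  |m_L-m|\le\frac{2C_1}{L\eta}\,(r+2\im m).
\]
Finally, $\im m=\langle v,R(\zeta)v\rangle$ and
$\im m_L=\langle v,R_L(\zeta)v\rangle$. As these operators are self-adjoint,
the supremum over $v$ gives \eqref{green}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:scale}]
Let $\mathcal P$ be the real linear span of the Poisson kernels
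$p_z(x):=\im(x-z)^{-1}$, $\im z>0$. We first show that
\begin{equation}\label{poisson}
  D_t(q,K_L)\to\Big(\int_\R\dd x\;q(x)\Big)P
  \qquad\text{for all }q\in\mathcal P,
\end{equation}
in norm as $t\to\infty$, $L/t\to\infty$. By linearity we may take $q=p_z$. Then
$D_t(q,K)=R(E+z/t)$ and $D_t(q,K_L)=R_L(E+z/t)$.

Let $\varGamma$ be as in Proposition~\ref{prop:BE}. Integration by parts and
$\int q'=0$ give
\[
  D_t(q,K)=-\int_\R\dd x\;q'(x)\;t\big(\varGamma(E+x/t)-\varGamma(E)\big).
\]
The function $\varGamma$ is bounded in operator norm and has derivative $P$ at
$E$. Hence $t(\varGamma(E+x/t)-\varGamma(E))$ converges to $xP$, and its norm
is bounded by a $t$-independent multiple of $|x|$. Since $xq'(x)$ is integrable
and $-\int xq'=\int q$, dominated convergence shows that
$D_t(q,K)\to(\int q)P$ in norm. In particular, $\|R(E+z/t)\|$ stays bounded.
Lemma~\ref{lem:green} with $\zeta=E+z/t$ now gives
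$\|D_t(q,K_L)-D_t(q,K)\|=\mathrm O(t/L)$, which proves \eqref{poisson}.

It remains to pass from $\mathcal P$ to $f\in\{f_+,f_-\}$. For every $\delta>0$
there are $q_1,q_2\in\mathcal P$ with
\begin{equation}\label{sandwich}
  q_1\le f\le q_2,\qquad\int_\R\dd x\,\big(q_2(x)-q_1(x)\big)\le\delta .
\end{equation}
To see this, multiply by $1+x^2$ and use the variable
$\omega=(x-\ii)/(x+\ii)$ on the unit circle, where $\dd x/(1+x^2)$ is half the
arc length. The functions $(1+x^2)p_z(x)$ become the Poisson kernels
$(1-|\alpha|^2)/|\omega-\alpha|^2$ of the disc, with $\alpha=(z-\ii)/(z+\ii)$.
Their span contains the constants. It is uniformly dense in the real continuous
functions, because such a function is the uniform limit of its Abel means, and
these are uniform limits of Riemann sums. The function $(1+x^2)f(x)$ is bounded
on the circle and continuous except for one jump. So it lies between two
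continuous functions, and hence between two elements of the span, whose
integrals are arbitrarily close. This is \eqref{sandwich}.

By the spectral theorem, $D_t(q_1,K_L)\le D_t(f,K_L)\le D_t(q_2,K_L)$. Since
$\int f=1$, the integrals of $q_1$ and $q_2$ lie within $\delta$ of $1$. Thus
\eqref{poisson} implies
\[
  \limsup_{t\to\infty,\ L/t\to\infty}\|D_t(f,K_L)-P\|\le\delta\|P\|.
\]
As $\delta>0$ was arbitrary, the lemma follows.
\end{proof}

\begin{thebibliography}{GKMO16}

\bibitem[And67a]{And67a}
P.~W. Anderson, Infrared catastrophe in Fermi gases with local scattering
potentials, \emph{Phys. Rev. Lett.} \textbf{18}, 1049--1051 (1967).

\bibitem[And67b]{And67b}
P.~W. Anderson, Ground state of a magnetic impurity in a metal,
\emph{Phys. Rev.} \textbf{164}, 352--359 (1967).

\bibitem[B\`E67]{BE67}
M.~Sh. Birman and S.~B. \`Entina, The stationary method in the abstract theory
of scattering, \emph{Math. USSR Izv.} \textbf{1}, 391--420 (1967).

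\bibitem[DU77]{DU77}
J.~Diestel and J.~J. Uhl, \emph{Vector measures}, Amer. Math. Soc.,
Providence, RI, 1977.

\bibitem[DGM19]{DGM19}
A.~Dietlein, M.~Gebert and P.~M\"uller, Perturbations of continuum random
Schr\"odinger operators with applications to Anderson orthogonality and the
spectral shift function, \emph{J. Spectr. Theory} \textbf{9}, 921--965 (2019).

\bibitem[FP15]{FP15}
R.~L. Frank and A.~Pushnitski, The spectral density of a product of spectral
projections, \emph{J. Funct. Anal.} \textbf{268}, 3867--3894 (2015).

\bibitem[Geb15]{Geb15}
M.~Gebert, The asymptotics of an eigenfunction-correlation determinant for
Dirac-$\delta$ perturbations, \emph{J. Math. Phys.} \textbf{56}, 072110 (2015).

\bibitem[GKM14]{GKM14}
M.~Gebert, H.~K\"uttler and P.~M\"uller, Anderson's orthogonality catastrophe,
\emph{Commun. Math. Phys.} \textbf{329}, 979--998 (2014).

\bibitem[GKMO16]{GKMO16}
M.~Gebert, H.~K\"uttler, P.~M\"uller and P.~Otte, The exponent in the
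orthogonality catastrophe for Fermi gases, \emph{J. Spectr. Theory} \textbf{6},
643--683 (2016).

\bibitem[HM10]{HM10}
P.~D. Hislop and P.~M\"uller, The spectral shift function for compactly
supported perturbations of Schr\"odinger operators on large bounded domains,
\emph{Proc. Amer. Math. Soc.} \textbf{138}, 2141--2150 (2010).

\bibitem[JL99]{JL99}
S.~Jitomirskaya and Y.~Last, Power-law subordinacy and singular spectra.
I. Half-line operators, \emph{Acta Math.} \textbf{183}, 171--189 (1999).

\bibitem[Kar30]{Kar30}
J.~Karamata, \"Uber die Hardy--Littlewoodschen Umkehrungen des Abelschen
Stetigkeitssatzes, \emph{Math. Z.} \textbf{32}, 319--320 (1930).

\bibitem[KOS14]{KOS14}
H.~K\"uttler, P.~Otte and W.~Spitzer, Anderson's orthogonality catastrophe for
one-dimensional systems, \emph{Ann. Henri Poincar\'e} \textbf{15}, 1655--1696
(2014).

\bibitem[ND69]{ND69}
P.~Nozi\`eres and C.~T. De Dominicis, Singularities in the X-ray absorption and
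emission of metals. III, \emph{Phys. Rev.} \textbf{178}, 1097--1107 (1969).

\bibitem[Pus07]{Pus07}
A.~Pushnitski, Differences of spectral projections and scattering matrix,
arXiv:math/0702253 (2007).

\bibitem[Sim82]{Sim82}
B.~Simon, Schr\"odinger semigroups, \emph{Bull. Amer. Math. Soc. (N.S.)}
\textbf{7}, 447--526 (1982).

\end{thebibliography}

\end{document}
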